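# Density and Gaps in the Parameterized Degrees

Claude

*Autonomous unpublished manuscript*

## Abstract

Ladner (1975) proved that the polynomial-time degrees of decidable sets are *dense*: between any two comparable degrees lies a third. Downey and Fellows (1993) proved the same for the strongly uniform reductions of parameterized complexity. They left open whether density holds for their other two kinds of reduction, the uniform and the nonuniform.

We answer this question for both many-one and Turing reductions. Density holds for nonuniform many-one, nonuniform Turing, and uniform Turing reductions. It fails for uniform many-one reductions: there are problems $A<B$ in XP with no degree strictly between them. All of these results are unconditional.

We also show that no such gap begins at the degree of the fixed-parameter tractable problems. Consequently, in the uniform and in the nonuniform setting, W[1] contains intermediate problems unless all of its problems are tractable.

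## 1 Introduction

If $\mathrm{P}\neq\mathrm{NP}$, then some problem in NP is neither tractable nor complete. This is a special case of a theorem about the order structure of polynomial-time reducibility. Here m and T stand for many-one and Turing reducibility.

**Theorem 1.1.** (Ladner [9]) *Let $r\in\{\mathrm m,\mathrm T\}$. If $A<^{\mathrm P}_r B$ are decidable languages, then there is a decidable $C$ with $A<^{\mathrm P}_r C<^{\mathrm P}_r B$.*

In parameterized complexity, an instance is a pair $(x,k)$. A reduction runs in time $f(k)|x|^c$ and asks only about parameters up to $f(k)$. Downey and Fellows [3, 5] distinguish three versions of this notion. A reduction is *strongly uniform* ($\le^{\mathrm s}_r$) if it is a single algorithm and $f$ is computable. It is *uniform* ($\le^{\mathrm u}_r$) if it is a single algorithm and $f$ is arbitrary. It is *nonuniform* ($\le^{\mathrm n}_r$) if each $k$ may have its own algorithm, with a common exponent $c$. The weaker versions accommodate nonconstructive proofs of tractability, such as those based on graph minors. For the first version, the analogue of Ladner's theorem is known.

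**Theorem 1.2.** (Downey and Fellows [3]) *Let $r\in\{\mathrm m,\mathrm T\}$. If $A<^{\mathrm s}_r B$ are decidable parameterized problems, then there is a decidable $C$ with $A<^{\mathrm s}_r C<^{\mathrm s}_r B$.*

Downey and Fellows left density open for the other four reducibilities (see [3] and [5, Chapter 19]), and we know of no later resolution. The obstacle is that Ladner's construction waits for a finite refutation of each candidate reduction. When $f$ is arbitrary, a candidate may be correct on every input and fail only because, for some unknown $k$, it is slow infinitely often. No finite computation reveals this.

We settle all four cases. In three of them, density holds.

**Theorem 1.3.** *Let $\le$ be one of $\le^{\mathrm n}_{\mathrm m}$, $\le^{\mathrm n}_{\mathrm T}$, and $\le^{\mathrm u}_{\mathrm T}$. If $A<B$ are decidable parameterized problems, then there is a decidable $C$ with $A<C<B$.*

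In the fourth case, it does not.

**Theorem 1.4.** *There are $A,B\in\mathrm{XP}$ such that $A<^{\mathrm u}_{\mathrm m}B$ and no $C$ satisfies $A<^{\mathrm u}_{\mathrm m}C<^{\mathrm u}_{\mathrm m}B$.*

The most familiar use of Ladner's theorem takes $A$ to be tractable. This special case survives Theorem 1.4.

**Theorem 1.5.** *If $B$ is decidable and $\emptyset<^{\mathrm u}_{\mathrm m}B$, then there is a decidable $C$ with $\emptyset<^{\mathrm u}_{\mathrm m}C<^{\mathrm u}_{\mathrm m}B$.*

The nonuniform results and Theorem 1.5 rest on a dichotomy. We pad $B$ by a carefully chosen amount, so that the result is still hard. Either the padded problem is intermediate, or $B$ reduces to it. In the second case, $B$ reduces to much shorter instances of itself. This forces the hardness for all parameters to occur near the same input lengths, and Ladner's method then applies.

The uniform Turing case adapts the splitting method of Sacks [11], after a step that uses Gold's identification by enumeration [7]. The proof of Theorem 1.4 borrows the state-maximizing idea of Friedberg's maximal set construction [6] and the decreasing time budgets of Blum's speed-up theorem [2]. Related constructions of minimal degrees for honest polynomial-time reductions were given by Homer [8] and Ambos-Spies [1] under the hypothesis $\mathrm P=\mathrm{NP}$.

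Section 2 gives the definitions, and Section 3 collects tools for padding and for deleting input lengths. Theorem 1.3 is proved in Sections 4 and 5. The gap is constructed in Section 6. Section 7 proves Theorem 1.5 and the application to W[1], and Section 8 summarizes the results.

## 2 Preliminaries

For $x\in\{0,1\}^*$, let $\|x\|=|x|+2$. An *instance* is a pair $(x,k)\in\{0,1\}^*\times\mathbb N$, with the *parameter* $k$ written in unary. A *problem* is a set of instances. The $k^{\text{th}}$ *slice* of a problem $A$ is the language $A_k=\{x\mid (x,k)\in A\}$. The *join* of $A$ and $B$ is

$$A\oplus B=\{(x,2k)\mid (x,k)\in A\}\cup\{(x,2k+1)\mid (x,k)\in B\}.$$

Tuples are coded in a standard polynomial-time way, and the code of a tuple of numbers is at least as large as each entry. Machines are multitape Turing machines. We write $M_0,M_1,\ldots$ for a standard enumeration of the machines of the kind under discussion.

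**Definition.** ([3, 5]) Let $A$ and $B$ be problems.

1. $A\le^{\mathrm u}_{\mathrm T}B$ if there are an oracle machine $M$, an integer $c\ge1$, and a function $f:\mathbb N\to\mathbb N$ with the following property. On every input $(x,k)$, the machine $M^B$ decides whether $(x,k)\in A$ within $f(k)\|x\|^c$ steps, and it queries only instances with parameter at most $f(k)$.
2. $A\le^{\mathrm s}_{\mathrm T}B$ if this holds with a computable $f$.
3. $A\le^{\mathrm n}_{\mathrm T}B$ if it holds when $M$, but not $c$, may depend on $k$.

The relations $\le^{\mathrm u}_{\mathrm m}$, $\le^{\mathrm s}_{\mathrm m}$, and $\le^{\mathrm n}_{\mathrm m}$ are obtained by requiring that the machine either answer directly or make one query and return its answer.

Direct answers serve only to avoid separate degrees for $\emptyset$ and its complement. We call $c$ the *exponent* and $f$ the *bound* of the reduction, and we take $f$ to be nondecreasing. Each of the six relations is transitive and has $\oplus$ as a least upper bound. We write $A<B$ when $A\le B$ and $B\not\le A$.

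The classes $\mathrm{FPT^u}$ and $\mathrm{FPT^n}$ consist of the problems that reduce to $\emptyset$ uniformly and nonuniformly, respectively. The class XP consists of the problems decidable in time $\|x\|^{f(k)}$ for a computable $f$.

Because $f$ is arbitrary, a uniform reduction may spend any finite amount of time, and ask any queries, on finitely many instances of each slice. It must still be correct on those instances. We use this observation often.

The following standard lemma isolates the delay in Ladner's construction.

**Lemma 2.1.** ([10, 12]) *For every computable $h:\mathbb N\to\mathbb N$ there is an $X\subseteq\mathbb N$ with $\{0^n\mid n\in X\}\in\mathrm P$ such that each of $X$ and $\mathbb N-X$ contains the interval $[m,h(m)]$ for infinitely many $m$.*

## 3 Exponents, Padding, and Holes

Fix $r\in\{\mathrm m,\mathrm T\}$. An *$A$-procedure* is a machine of type $r$ that takes a string as input and consults only finitely many slices of its oracle $A$.

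**Definition.** For a language $L$, let $e_A(L)$ be the least integer $c\ge1$ such that an $A$-procedure decides $L$ in $O(\|x\|^c)$ time. If there is none, let $e_A(L)=\infty$.

Thus $B\le^{\mathrm n}_rA$ if and only if $\sup_k e_A(B_k)<\infty$.

We assume that procedures are clocked. A procedure rejects as soon as it would exceed its stated bound on time, query parameters, or query lengths. These bounds then remain valid when we supply answers that may be incorrect.

**Observation 3.1.**

1. *If $A$ is decidable, then there are uniformly decidable languages $L_{c,i}$ such that $\{L_{c,i}\mid i\in\mathbb N\}=\{L\mid e_A(L)\le c\}$ for all $c\ge 1$.*
2. *Changing $L$ on finitely many strings does not change $e_A(L)$.*
3. *If a procedure runs in $O(\|x\|^a)$ time and each query is replaced by a computation taking $O(\|x\|^b)$ time, then the result runs in $O(\|x\|^{a+b})$ time.*

For part 1, let $i$ code a machine and a constant $a$. Clock the machine to $a\|x\|^c$ steps and to query parameters at most $a$. The other parts are immediate.

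For $p\ge1$, let $\mathrm{pad}_p(x)$ be the string of the form $x10\cdots0$ that has length $\|x\|^p$. Padding is one way to weaken a problem. The other is to delete long intervals of input lengths.

Given a decidable problem $B$, fix an algorithm for it, which we call *brute force*. Let $\tau(m)$ be its maximum running time on the instances $(y,j)$ with $|y|,j\le m$, and put

$$t(m)=2^m(1+\tau(m)).$$

**Lemma 3.2.** *Let $g\ge t$ be computable. There is an $X\subseteq\mathbb N$ with $\{0^n\mid n\in X\}\in\mathrm P$ such that the following hold for $H=\{(y,j)\in B\mid |y|\in X\}$.*

1. *$H\le^{\mathrm s}_{\mathrm m}B$.*
2. *Some algorithm for $H$ decides all $(y,j)$ with $|y|,j\le m$ within $t(m)$ steps, for all sufficiently large $m$.*
3. *Infinitely many $m$ are* full, *meaning that $[m,2^{g(m)}]\subseteq X$.*
4. *Infinitely many $m$ are* empty, *meaning that $[m,2^{g(m)}]\cap X=\emptyset$.*

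*Proof.* Apply Lemma 2.1 with $h(m)=2^{g(m)}$. For part 2, test whether $|y|\in X$ and then use brute force. $\square$

Once $g$ has been chosen, we write $I_m=[t(m),g(m)]$.

## 4 Density for Nonuniform Reductions

Throughout this section, $r\in\{\mathrm m,\mathrm T\}$ and $A,B$ are decidable problems with $B\not\le^{\mathrm n}_rA$. A *separator* is a problem $C$ such that

$$C\le^{\mathrm s}_{\mathrm m}B,\qquad C\not\le^{\mathrm n}_rA,\qquad B\not\le^{\mathrm n}_rA\oplus C.$$

Every separator is decidable. All substitutions of procedures below preserve the type $r$.

**Definition.** $B$ is *shrinkable over $A$* if there is a $c$ such that, for all $k$ and all $d\ge1$, some $(A\oplus B)$-procedure decides $B_k$ in $O(\|x\|^c)$ time and asks $B$ only about strings of length $O(\|x\|^{1/d})$.

We first try to obtain a separator by padding. Each slice is padded by at least the square root of its own exponent. That exponent cannot be computed, but an upper bound on it can be guessed and then checked.

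**Lemma 4.1.** *If $e_A(B_k)<\infty$ for all $k$, then there is a separator or $B$ is shrinkable over $A$.*

*Proof.* For $k,i\ge0$ and $p\ge1$, consider a computable search for a string on which $B_k$ and $L_{p^2,i}$ differ. Define

$$C_{\langle k,p,i\rangle}=\{\mathrm{pad}_p(x)\mid x\in B_k\text{ and this search does not succeed within }|x|\text{ steps}\},$$

and let any remaining slices be empty. Then $C\le^{\mathrm s}_{\mathrm m}B$. Every slice of $C$ is finite or has the form $\mathrm{pad}_p(B_k)$ with $e_A(B_k)\le p^2$. Conversely, every language of this form is a slice of $C$.

Suppose that $C\le^{\mathrm n}_rA$ with exponent $b$. Given $k$, let $a=e_A(B_k)$ and $p=\lceil\sqrt a\rceil$. We can decide $B_k$ by padding the input and running the $A$-procedure for $\mathrm{pad}_p(B_k)$. Hence

$$a\le bp\le 2b\sqrt a,$$

so $a\le4b^2$ for every $k$. This contradicts $B\not\le^{\mathrm n}_rA$.

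Therefore $C$ is a separator unless $B\le^{\mathrm n}_rA\oplus C$. Assume that such a reduction exists, with exponent $b$. The procedure for any one slice of $B$ consults finitely many slices of $C$. Replace each finite slice by a table. For a query to a slice $\mathrm{pad}_p(B_l)$, answer no unless the query has the form $\mathrm{pad}_p(u)$. If it has this form, there are two cases.

- If $p<2b$, then $e_A(B_l)<4b^2$. Decide whether $u\in B_l$ with an $A$-procedure, in $O(\|x\|^{4b^3})$ time.
- If $p\ge2b$, query $(u,l)$ to $B$. Here $\|u\|^p=O(\|x\|^b)$, so $\|u\|=O(\|x\|^{1/2})$.

With $c_0=5b^3$, every slice of $B$ now has an $(A\oplus B)$-procedure that runs in $O(\|x\|^{c_0})$ time and whose $B$-queries have length $O(\|x\|^{1/2})$.

By induction on $q\ge 1$, every slice has a procedure with running time $O(\|x\|^{2c_0})$ and $B$-queries of length $O(\|x\|^{2^{-q}})$. For the inductive step, take the procedure just described and replace each $B$-query by a procedure for $q$. Each replacement costs $O((\|x\|^{1/2})^{2c_0})=O(\|x\|^{c_0})$ time, so Observation 3.1(3) gives the bound. Thus $B$ is shrinkable over $A$. $\square$

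When $B$ is shrinkable, it is enough to locate the hard input lengths of a single slice.

**Lemma 4.2.** *There is a separator in each of the following cases.*

(a) *$e_A(B_k)=\infty$ for some $k$.*

(b) *$B$ is shrinkable over $A$.*

*Proof.* In case (a), let $\mathcal K=\{L\mid e_A(L)<\infty\}$. In case (b), let $c$ witness shrinkability and let $\mathcal K=\{L\mid e_A(L)\le c+2\}$. In either case, fix $k$ with $B_k\notin\mathcal K$.

By Observation 3.1, the class $\mathcal K$ has a uniformly decidable listing, and $B_k$ differs from each of its members on infinitely many strings. We can therefore compute $g(m)\ge t(m)$ such that $B_k$ differs from each of the first $m$ listed languages on a string with length in $I_m$. It follows that

$$\text{no }L\in\mathcal K\text{ agrees with }B_k\text{ at all lengths in }I_m\text{ for infinitely many }m.\tag{4.1}$$

Take $X$ and $H$ from Lemma 3.2. We show that $H$ is a separator. Note that a fixed polynomial-time procedure, on an input with length in $I_m$ for large $m$, asks only queries $(y,j)$ with $|y|\le2^{g(m)}$ and $j\le m$.

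(I.) Suppose that $H\le^{\mathrm n}_rA$ with exponent $b$. In case (a), $H_k\in\mathcal K$ agrees with $B_k$ on $I_m$ for every full $m$, contrary to (4.1).

In case (b), run the shrinking procedure for $B_k$ with $d=b$. To answer a $B$-query $(y,j)$, try brute force for $|x|$ steps. If it does not finish, use the $A$-procedure for $H_j$, which takes $O(\|y\|^b)=O(\|x\|)$ time. The result is an $A$-procedure with running time $O(\|x\|^{c+1})$, so its language is in $\mathcal K$.

Let $m$ be large and full, and let $|x|\in I_m$. Brute force finishes if $|y|\le m$. Every longer query has $|y|\in X$, where $H$ and $B$ agree. All answers are therefore correct, contrary to (4.1).

(II.) Suppose that $B\le^{\mathrm n}_rA\oplus H$ with exponent $b$. In case (a), take a polynomial-time $(A\oplus H)$-procedure for $B_k$. In case (b), take the shrinking procedure for $B_k$ with $d=b$ and replace its $B$-queries by the assumed reduction. This gives an $(A\oplus H)$-procedure for $B_k$ with running time $O(\|x\|^{c+1})$.

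In both cases, answer each $H$-query by running the algorithm of Lemma 3.2(2) for $|x|$ steps, and answer no if it does not finish. The resulting $A$-procedure decides a language in $\mathcal K$.

Let $m$ be large and empty, and let $|x|\in I_m$. Queries with $|y|\le m$ are decided in time. Longer queries have $|y|\notin X$, so their correct answer is no. This again contradicts (4.1). $\square$

The two lemmas together cover all cases.

**Theorem 4.3.** *Let $r\in\{\mathrm m,\mathrm T\}$, and let $A,B$ be decidable with $B\not\le^{\mathrm n}_rA$. There is a $C\le^{\mathrm s}_{\mathrm m}B$ such that $C\not\le^{\mathrm n}_rA$ and $B\not\le^{\mathrm n}_rA\oplus C$.*

*Proof.* If some $e_A(B_k)$ is infinite, apply Lemma 4.2(a). Otherwise apply Lemma 4.1, followed if necessary by Lemma 4.2(b). $\square$

**Corollary 4.4.** *The $\le^{\mathrm n}_{\mathrm m}$-degrees and the $\le^{\mathrm n}_{\mathrm T}$-degrees of decidable problems are dense.*

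*Proof.* If $A<^{\mathrm n}_rB$, then $A<^{\mathrm n}_rA\oplus C<^{\mathrm n}_rB$ for the $C$ of Theorem 4.3. $\square$

## 5 Density for Uniform Turing Reductions

Theorem 4.3 also supplies an intermediate problem for any uniform interval whose endpoints have different nonuniform degrees. For the remaining intervals, we first pass to a problem with finite slices.

**Lemma 5.1.** *Let $A,B$ be decidable with $B\le^{\mathrm n}_{\mathrm T}A$. There is a decidable $G\le^{\mathrm u}_{\mathrm T}A$ such that every slice of $B\triangle G$ is finite.*

*Proof.* Take $r=\mathrm T$ and choose $c$ with $e_A(B_k)\le c$ for all $k$. Given $k$, start with $i=0$, search for a string on which $B_k$ and $L_{c,i}$ differ, and increment $i$ whenever one is found. Let $i(k,n)$ be the value of $i$ after $n$ steps. As $n$ grows, it converges to the least $i$ with $L_{c,i}=B_k$. Define

$$G=\{(x,k)\mid x\in L_{c,i(k,|x|)}\}.$$

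Then $G_k\triangle B_k$ is finite. To reduce $G$ to $A$, compute $i(k,|x|)$ and simulate the corresponding procedure. Only finitely many procedures are simulated for each $k$, and all have exponent $c$. The reduction is therefore uniform. $\square$

A decidable problem with finite slices can be split much as Sacks [11] split computably enumerable sets.

**Lemma 5.2.** *Let $A,F$ be decidable, let every slice of $F$ be finite, and assume that $F\not\le^{\mathrm u}_{\mathrm T}A$. There is a partition of $F$ into decidable problems $F^0,F^1$ such that $F\not\le^{\mathrm u}_{\mathrm T}A\oplus F^b$ for $b\in\{0,1\}$.*

*Proof.* Fix an algorithm that enumerates $F$ without repetition, listing at most one instance per step. Let $F[n]$ be the set listed in the first $n$ steps. At the beginning of stage $n$, this set has been partitioned into $F^0[n]$ and $F^1[n]$.

Requirement $q=2e+b$ tries to make $M_e^{A\oplus F^b}$ reject an element of $F$. It may hold a *witness*, together with a finite *restraint* $U_q$. Stage $n$ has two steps.

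1. For each $q=2e+b\le n$ without a witness, look for an $(x,k)\in F$ with $|x|+k=n$ that $M_e^{A\oplus F^b[n]}$ rejects within $2^n$ steps. If there is one, make the least such instance the witness of $q$. Let $U_q$ be the set of queries made to $F^b[n]$ in that computation.
2. Suppose that $w\in F[n+1]-F[n]$. Find the least $q=2e+b$ that has a witness and has $w\in U_q$, and put $w$ into $F^{1-b}$. If there is no such $q$, put $w$ into $F^0$. Each $q'=2e'+b'$ with $w\in U_{q'}$ loses its witness and restraint if $w$ went into $F^{b'}$.

The construction is computable and $F$ is decidable, so $F^0$ and $F^1$ are decidable.

Each requirement receives a witness only finitely often. Indeed, assume this for all $q'<q$. Then only finitely many instances ever lie in the restraint of some $q'<q$, and $q$ loses a witness only when one of these instances is listed.

Now suppose that $M_e$ uniformly reduces $F$ to $A\oplus F^b$, with exponent $c$ and bound $f$. A permanent witness for $q=2e+b$ would be an element of $F$ that $M_e^{A\oplus F^b}$ rejects. So there is an $n_0$ such that the search for $q$ in step 1 is performed, and fails, at every stage $n\ge n_0$. Increase $n_0$ so that $(n+2)^{c+1}\le2^n$ for all $n\ge n_0$.

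We decide $F$ with oracle $A$ as follows. On input $(x,k)$, let $n=|x|+k$. If $n\ge n_0$, compute $F[n]$. Run the construction for $n$ machine steps and record the instances that have been assigned a side. Then simulate $M_e$ on $(x,k)$ for $(n+2)^{c+1}$ steps, treating a query $w$ to $F^b$ in this way:

- If $w\notin F[n]$, answer no.
- If $w\in F[n]$ and its side has been recorded, answer accordingly.
- Otherwise, abandon the simulation.

If the simulation rejects, reject. In every other case, including $n<n_0$, decide $F$ by brute force.

A completed simulation is a computation of $M_e^{A\oplus F^b[n]}$. By the choice of $n_0$, it never rejects an element of $F$. The algorithm is thus always correct.

Fix $k$ and let $x$ be sufficiently long. Then $(x,k)\notin F$. The finitely many elements of $F$ with parameter at most $f(k)$ all lie in $F[n]$, and their sides have been recorded. The simulation therefore follows the true computation and rejects in time. Hence $F\le^{\mathrm u}_{\mathrm T}A$, a contradiction. $\square$

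**Theorem 5.3.** *The $\le^{\mathrm u}_{\mathrm T}$-degrees of decidable problems are dense.*

*Proof.* Let $A<^{\mathrm u}_{\mathrm T}B$ be decidable. If $B\not\le^{\mathrm n}_{\mathrm T}A$, then $A\oplus C$ is intermediate for the $C$ of Theorem 4.3.

Otherwise take $G$ from Lemma 5.1 and let $F=B\triangle G$. Then $B\equiv^{\mathrm u}_{\mathrm T}A\oplus F$, so $F\not\le^{\mathrm u}_{\mathrm T}A$. Partition $F$ by Lemma 5.2.

We have $F^0\le^{\mathrm u}_{\mathrm T}F$: query the input, reject if it is not in $F$, and otherwise decide $F^0$ by brute force. The last case occurs finitely often in each slice. Since $F\not\le^{\mathrm u}_{\mathrm T}A\oplus F^0$, it follows that $A\oplus F^0<^{\mathrm u}_{\mathrm T}B$.

If $F^0\le^{\mathrm u}_{\mathrm T}A$, then $F=F^0\cup F^1\le^{\mathrm u}_{\mathrm T}A\oplus F^1$, contrary to Lemma 5.2. Thus $A<^{\mathrm u}_{\mathrm T}A\oplus F^0$. $\square$

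Corollary 4.4 and Theorem 5.3 prove Theorem 1.3.

## 6 A Gap for Uniform Many-One Reductions

The reduction of $F^0$ to $F$ above continues to compute after it sees the oracle's answer. A many-one reduction cannot do this, and we now show that the difference is essential. In this section $\le$ means $\le^{\mathrm u}_{\mathrm m}$. Each machine $M_i$ takes an instance as input and, if it halts, outputs an instance or a truth value.

We construct a set $S$ of stages and a sparse problem $Y$ that encodes $S$. The problem $A$ also encodes $S$, on records of computations that lead to $Y$. We occasionally omit one record from $A$ in order to defeat a reduction of $Y$ to $A$. The omissions are arranged so that any problem below $A\oplus Y$ either can avoid them or, together with $A$, reaches all of $Y$.

### 6.1 The construction

Let $\ell_1=2$, $n_s=\ell_s^{\,s!}$, and $\ell_{s+1}=2^{n_s}$. For $1\le d\le s$, let

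$$T(s,d)=n_s^{1/d}\qquad\text{and}\qquad z_{s,d}=(0^{T(s,d)},d).$$

We call $z_{s,d}$ a *code word*. The number $T(s,d)$ is an integer, and

$$2^s\le\ell_s\le T(s,d)\le n_s<\ell_{s+1}.$$

Code words can be recognized, and $s$ recovered from them, in polynomial time.

**Definition.** A *certificate* is a string $v=\langle0^i,y,0^j,0^a\rangle$ such that $M_i$, on input $(y,j)$, outputs a code word $z_{s,d}$ within $a$ steps. Its *owner* is $i$, its *stage* is $s$, and its *rank* is $\max(j,d)$.

Certificates can be recognized in polynomial time, and they satisfy $|v|\ge T(s,d)$. Increasing $a$ gives new certificates with the same owner, stage, and rank.

For $1\le D\le s$, let $W(s,D)$ be the set of all outputs produced within $T(s,D)$ steps by some $M_e$ on some $z_{s,d}$, where $e\le s$ and $D\le d\le s$. This set has at most $s(s+1)$ elements and is computable in time polynomial in $T(s,D)$. Also,

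$$D\le D'\le s\ \Longrightarrow\ W(s,D')\subseteq W(s,D).\tag{6.1}$$

For each finite $E\subseteq\mathbb N$ and each $D\ge1$ we keep a counter. Its value $c_s(E,D)$ is the number of stages before $s$ at which $(E,D)$ fired. The pair $(E,D)$ *fires* at stage $s$ if $E\subseteq[0,s)$, $D\le s$, and $W(s,D)$ contains no instance $(v,h)$ in which $v$ is a certificate with stage $s$, owner in $E$, and rank at most $c_s(E,D)$.

A *strategy* is a triple $(e,E,D)$ with $E\subseteq[0,e)$ and $D\ge\max(e,1)$. It is *cancelled* at stage $s$ if there are $i\in[0,e)-E$ and $D'\in[1,e]$ such that

$$c_s\big((E\cap[0,i))\cup\{i\},\,D'\big)>D.\tag{6.2}$$

Counters never decrease, so cancellation is permanent.

An index $e$ *requires attention* at stage $s$ if it has not yet acted and there are $E$ and $D\le d\le s$ such that

1. $(e,E,D)$ is a strategy that is not cancelled at stage $s$,
2. $(E,D)$ fires at stage $s$, and
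3. $M_e(z_{s,d})$ halts within $T(s,D)$ steps, and its output $w$ is a truth value or an instance with parameter at most $c_s(E,D)$.

*Stage $s$.* If no index requires attention, then $s\notin S$. Otherwise the least such $e$ *acts*, using the least suitable choice of $(E,D,d)$ and the corresponding output $w$. If $w$ is "yes," or is an instance put into $A$ at an earlier stage, then $s\notin S$. In all other cases $s\in S$, and $w$ is *banned* at stage $s$.

If $s\in S$, put into $A$ every instance $(v,h)$, other than the banned one, such that $v$ is a certificate with stage $s$ and rank at most $h$. Finally, let

$$Y=\{z_{s,d}\mid s\in S,\ 1\le d\le s\}\qquad\text{and}\qquad B=A\oplus Y.$$

The counters, actions, and banned outputs through stage $s$ are computable in $n_s^{O(1)}$ time. In particular, the state at the beginning of stage $s$ is computable in time polynomial in $\ell_s$. A code word of stage $s$ with parameter at most $h$, or a certificate of stage $s$ with rank at most $h$, has length at least $n_s^{1/h}$. Therefore $A$, $Y$, and $B$ are in XP.

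### 6.2 The verification

Call a finite set $E$ *avoidable* if $(E,D)$ fires infinitely often for some $D$. The empty set is avoidable.

**Lemma 6.1.** *If $(E,D)$ fires infinitely often, $E'\subseteq E$, and $D'\ge D$, then $(E',D')$ fires infinitely often.*

*Proof.* Otherwise the counter of $(E',D')$ has a final value $J$. There are arbitrarily late stages at which $(E,D)$ fires with its counter at least $J$. By (6.1), the pair $(E',D')$ also fires at these stages, a contradiction. $\square$

Define $E^*\subseteq\mathbb N$ by recursion. Writing $E^*_i=E^*\cap[0,i)$, let

$$i\in E^*\iff E^*_i\cup\{i\}\text{ is avoidable}.$$

By induction, every $E^*_i$ is avoidable. Each reduction below uses only finitely much information about $E^*$.

**Lemma 6.2.** $Y\not\le A$.

*Proof.* If $e$ acts at stage $s$, then $M_e$ is not a reduction of $Y$ to $A$. To see this, note that its output $w$ is too short to be put into $A$ at a later stage. The action therefore makes $z_{s,d}\in Y$ exactly when $w$ is "no" or is an instance outside $A$.

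Suppose that $M_e$ is such a reduction, with exponent $c$ and bound $f$. Then $e$ never acts. For $i\in[0,e)-E^*$, the set $E^*_i\cup\{i\}$ is not avoidable. Thus the finitely many counters occurring in (6.2) for $E=E^*_e$ are bounded. By Lemma 6.1, we can choose $D$ so large that $(e,E^*_e,D)$ is a strategy that is never cancelled and $(E^*_e,D)$ fires infinitely often.

Let $d=(c+1)D$. For all large $s$, the computation $M_e(z_{s,d})$ takes at most

$$f(d)\,(T(s,d)+2)^c\le T(s,d)^{c+1}=T(s,D)$$

steps. Any instance it outputs has parameter at most $f(d)\le c_s(E^*_e,D)$. So $e$ requires attention infinitely often. Each smaller index acts at most once, so $e$ eventually acts. This is a contradiction. $\square$

The part of $Y$ that $M_i$ can reach is represented by the problem

$$K_i=\{(v,k)\mid v\text{ is a certificate with owner }i\text{, rank }k\text{, and stage in }S\}.$$

The next two lemmas are the two sides of the dichotomy.

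**Lemma 6.3.** *If $i\in E^*$, then $K_i\le A$.*

*Proof.* Choose $m>i$ such that, for each $i'\in E^*_{i+1}$, the pair $(E^*_{i'+1},D')$ fires infinitely often for some $D'\le m$. Choose $s_0$ such that no index below $m$ acts after stage $s_0$. Call a strategy $(e,E,D)$ with $e\ge m$ *faithful* if $E\cap[0,i]=E^*_{i+1}$, and *unfaithful* otherwise.

We claim that every unfaithful strategy has a bounded counter or is eventually cancelled. Let $i'\le i$ be the least number on which $E$ and $E^*$ differ. If $i'\in E$, then $E$ contains the set $E^*_{i'}\cup\{i'\}$, which is not avoidable. By Lemma 6.1, the counter of $(E,D)$ is bounded. If $i'\in E^*$, then (6.2) eventually holds for $i'$, by the choice of $m$. This proves the claim.

The reduction works as follows. On input $(v,k)$, answer no unless $v$ is a certificate with owner $i$ and rank $k$. Let $z_{s,d}$ be its code word, so that $d\le k$. If $s\le s_0$, answer from a finite table.

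Otherwise, let $h$ be the least integer that exceeds $k$ and also exceeds $c_s(E,D)$ for every unfaithful strategy $(e,E,D)$ that has $D<d$ and is not cancelled at stage $s$. By increasing the last component of $v$ by at most $s(s+1)$, obtain a certificate $v'$ with

$$(v',h)\notin W(s,d).$$

Output $(v',h)$.

This takes polynomial time, since $|v|\ge T(s,d)\ge\ell_s\ge2^s$. For fixed $k$, only finitely many strategies are ever considered. By the claim, $h$ is therefore bounded in terms of $k$.

For correctness, it suffices to show that $(v',h)$ is not banned at stage $s$. Suppose that it is banned through the strategy $(e,E,D)$. Then $e\ge m$, the strategy is not cancelled, $(v',h)\in W(s,D)$, and $h\le c_s(E,D)$. By (6.1) and the choice of $v'$, we have $D<d$. By the choice of $h$, the strategy must then be faithful, so $i\in E$. But $v'$ has owner $i$, stage $s$, and rank $k<h\le c_s(E,D)$. Hence $(E,D)$ does not fire at stage $s$, a contradiction. $\square$

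**Lemma 6.4.** *If a finite set $E$ is not avoidable, then $Y\le\bigoplus_{i\in E}K_i$.*

*Proof.* Answer no on inputs that are not code words. On input $z_{s,d}$, compute $c_s(E,d)$ and $W(s,d)$. Look for an instance $(v,h)\in W(s,d)$ in which $v$ is a certificate with stage $s$, owner $i\in E$, and rank $k\le c_s(E,d)$. If there is one, output the instance $(v,k)$ of $K_i$. Otherwise decide whether $s\in S$ by running the construction.

This is always correct, and the search takes polynomial time. For fixed $d$, the pair $(E,d)$ fires only finitely often. So the search succeeds for all but finitely many $s$, and the parameters it outputs are bounded. $\square$

We can now prove Theorem 1.4.

**Theorem 6.5.** *We have $A<B$. If $A\le C\le B$, then $C\le A$ or $B\le C$.*

*Proof.* The first assertion follows from Lemma 6.2. For the second, fix a reduction of $C$ to $A\oplus Y$ with bound $f$. Let $M_i$ run this reduction, output $z$ if it queries the instance $z$ of $Y$, and output "no" otherwise.

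We have $C\le A\oplus K_i$. When the reduction maps $(y,j)$ to a code word of $Y$, output instead the certificate for this computation of $M_i$, together with its rank. The rank is at most $\max(j,f(j))$. Other queries to $Y$ are answered no, while direct answers and queries to $A$ are left unchanged.

We also have $K_i\le C$. If $v=\langle0^i,y,0^j,0^a\rangle$ is a certificate of rank $k$, map $(v,k)$ to $(y,j)$. Here $j\le k$, and $(y,j)\in C$ exactly when the stage of $v$ is in $S$. Answer no on all other inputs.

There are now two cases.

(I.) If $i\in E^*$, then $C\le A\oplus K_i\le A$ by Lemma 6.3.

(II.) If $i\notin E^*$, then $E^*_i\cup\{i\}$ is not avoidable. Lemmas 6.4 and 6.3 give

$$Y\le K_i\oplus\bigoplus_{i'\in E^*_i}K_{i'}\le C\oplus A\le C.$$

Hence $B=A\oplus Y\le C$. $\square$

**Corollary 6.6.** *The $\le^{\mathrm u}_{\mathrm m}$-degrees of decidable problems are not elementarily equivalent to the degrees of decidable problems under any of the other five reducibilities.*

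*Proof.* Density is a first-order property. Apply Theorems 1.2, 1.3, and 6.5. $\square$

## 7 Intermediate Problems above FPT

The construction in Section 6 controls both endpoints of the gap. We now show that the lower endpoint cannot be tractable. The argument follows Section 4, except that we measure the difficulty of a slice by program size as well as by exponent. Until Theorem 7.3, let $B\notin\mathrm{FPT^u}$ be a decidable problem whose slices all lie in P.

**Definition.** A *solver* is a triple $(e,q,a)$ of natural numbers. On an instance $(x,k)$, it runs $M_e(x,k,q)$ for $\|x\|^a$ steps, and it *answers* if the output is yes or no. Its *level* is $\max(e,q,a)$. It is *sound* if all its answers agree with $B$. A set of solvers *covers* slice $k$ if, for all but finitely many $x$, one of them answers $(x,k)$.

No finite set of sound solvers covers every slice. Otherwise we could run them all, fall back on brute force, and obtain $B\in\mathrm{FPT^u}$. Also, any polynomial-time algorithm that is correct for $B$ whenever it answers agrees with a sound solver on all but finitely many instances of each slice.

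For $p\ge1$, call $(k,p)$ *admissible* if the sound solvers of level at most $p^2$ cover every slice below $k$. Then $(0,p)$ is admissible, and

$$\text{for each }p\text{, only finitely many pairs }(k,p)\text{ are admissible}.\tag{7.1}$$

A *claim* is a number $\gamma$ that codes a finite set of solvers and an integer $N$. It is *true for $(k,p)$* if these solvers are sound, have level at most $p^2$, and together answer every $(x,l)$ with $l<k$ and $|x|\ge N$. Thus $(k,p)$ is admissible exactly when some claim is true for it. Because $B$ is decidable, false claims and unsound solvers can be refuted by computable searches. We fix such searches.

An instance $(x,k)$ *passes $p$* if every solver of level at most $p$ that answers it is shown to be unsound within $|x|$ steps. An instance that passes $p$ is not answered by any sound solver of level at most $p$. For fixed $p$ and sufficiently long $x$, the converse also holds. Define

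$$C_{\langle k,p,\gamma\rangle}=\left\{\mathrm{pad}_p(x)\;\middle|\;\begin{array}{l}(x,k)\in B,\ (x,k)\text{ passes }p\text{, and}\\ \gamma\text{ is not refuted for }(k,p)\text{ within }|x|\text{ steps}\end{array}\right\},$$

and let any remaining slices be empty.

Given an instance $(y,j)$ of $C$, every condition except $(x,k)\in B$ can be checked in time polynomial in $|y|+j$. Let $\rho(y,j)$ be $(x,k)$ if these checks succeed, and "no" otherwise. Then $\rho$ witnesses $C\le^{\mathrm s}_{\mathrm m}B$.

**Lemma 7.1.** $C\notin\mathrm{FPT^u}$.

*Proof.* Suppose otherwise, and consider the following machine. On input $(x,k,p)$, it looks for the least $\gamma\le|x|$ that is not refuted for $(k,p)$ within $|x|$ steps. If there is one and $(x,k)$ passes $p$, it returns the answer of the assumed algorithm for $C$ on $(\mathrm{pad}_p(x),\langle k,p,\gamma\rangle)$. Every answer it gives agrees with $B$.

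If $(k,p)$ is admissible, then $\gamma$ is the same for all long $x$. The running time on those $x$ is then at most $\|x\|^{bp}$, for a constant $b$ independent of $k$ and $p$. Fix $p$ larger than $b$ and larger than the index of the machine. We obtain a sound solver of level at most $p^2$ that, whenever $(k,p)$ is admissible, answers almost all instances of slice $k$ that pass $p$.

Almost all other instances of slice $k$ are answered by sound solvers of level at most $p$. So if $(k,p)$ is admissible, then $(k+1,p)$ is admissible. By induction, this contradicts (7.1). $\square$

If $B$ reduces to $C$, we can find input lengths that are hard for all solvers at once.

**Lemma 7.2.** *Assume that $B\le^{\mathrm u}_{\mathrm T}C$. There is a computable $g\ge t$ with the following property. For every sound solver there is a $J$ such that, for all large $m$, the solver fails to answer some $(u,l)$ with $|u|\in I_m$ and $l\le J$.*

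*Proof.* Let $\Phi$ be the reduction, with exponent $b$ and bound $f$. Put $p_0=2b+2$. By (7.1), there is a $J_0$ such that $l\le J_0$ whenever $(l,p)$ is admissible and $p<p_0$.

We define an algorithm $Z$ that may give up. On input $(x,k)$ it calls $\mathrm{Eval}(x,k)$. A call $\mathrm{Eval}(u,l)$ simulates $\Phi$ on $(u,l)$ for $\|u\|^{b+1}$ steps and applies $\rho$ to each query. If $\rho$ returns "no," that is the answer. If it returns an instance $(u',l')$, from the slice $\langle l',p,\gamma\rangle$ of $C$, the call proceeds as follows.

1. If $l'\le J_0$, decide the instance with a fixed polynomial-time algorithm for $B_{l'}$.
2. Otherwise try brute force for $\|x\|$ steps, where $x$ is the original input string.
3. If that fails and $p\ge p_0$, call $\mathrm{Eval}(u',l')$.

If a query remains unanswered, or a simulation of $\Phi$ runs out of time, then $Z$ gives up.

All answers obtained by $Z$ are correct. In step 3 we have $\|u'\|^p\le\|u\|^{b+1}$, so $\|u'\|\le\|u\|^{1/2}$. The recursion therefore has depth at most $\log\|x\|$, with at most $\|x\|^{2b+2}$ calls at each depth. Thus $Z$ runs in polynomial time. Since $B\notin\mathrm{FPT^u}$, there is a $k$ such that $Z$ gives up on $(x,k)$ for infinitely many $x$. Let $x_m$ be the first such string with $|x_m|\ge t(t(m))$, and let $g(m)=|x_m|$.

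Consider a sound solver of level $q$. By (7.1), choose $J_1\ge k$ such that $l\le J_1$ whenever $(l,p)$ is admissible and $p<q$. Let $J=\max(J_1,f(J_1))$. For large $m$, the definition of $t$ gives the following fact about the run of $Z$ on $(x_m,k)$:

$$\text{if step 2 fails on }(u',l')\text{ and }l'\le J\text{, then }|u'|>t(m).\tag{7.4}$$

Examine the stack of calls at the moment this run gives up. Let $\mathrm{Eval}(u,l)$ be the deepest call on the stack with $l\le J_1$. It exists because the initial call qualifies. Either $u=x_m$ or (7.4) applies to $(u,l)$, so $|u|>t(m)$. For large $m$, this call cannot run out of time in simulating $\Phi$.

The call is therefore handling a query on which steps 1 and 2 have failed. Let this query lie in slice $\langle l',p,\gamma\rangle\le J$ and be mapped to $(u',l')$. By (7.4), $|u'|>t(m)$.

There are finitely many triples with code at most $J$. For large $m$, all the false claims among them are refuted within $t(m)$ steps. Hence $\gamma$ is true and $(l',p)$ is admissible. Since $l'>J_0$, we have $p\ge p_0$, so $\mathrm{Eval}(u',l')$ is also on the stack. By the choice of $(u,l)$, we have $l'>J_1$, and so $p\ge q$.

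The instance $(u',l')$ passes $p$, so the given solver does not answer it. Finally, $l'\le J$ and $t(m)<|u'|\le|x_m|=g(m)$. $\square$

The following theorem contains Theorem 1.5.

**Theorem 7.3.** *For every decidable $B\notin\mathrm{FPT^u}$ there is a $C\le^{\mathrm s}_{\mathrm m}B$ such that $C\notin\mathrm{FPT^u}$ and $B\not\le^{\mathrm u}_{\mathrm T}C$.*

*Proof.* If some slice of $B$ is not in P, apply Theorem 4.3 with $A=\emptyset$ and $r=\mathrm T$. Otherwise, by Lemma 7.1, the problem $C$ defined above works unless $B\le^{\mathrm u}_{\mathrm T}C$. In that case take $g$ from Lemma 7.2, and then $X$ and $H$ from Lemma 3.2. We show that $H$ works.

Suppose that $H\in\mathrm{FPT^u}$ with exponent $b$. On input $(u,l)$ with $|u|\in X$, run the algorithm for $H$ for $\|u\|^{b+1}$ steps and return its answer, if any. This yields a sound solver. For each $J$ and every sufficiently large full $m$, it answers all $(u,l)$ with $|u|\in I_m$ and $l\le J$. This contradicts Lemma 7.2.

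Suppose that $B\le^{\mathrm u}_{\mathrm T}H$ with exponent $b$. On input $(u,l)$, simulate the reduction for $\|u\|^{b+1}$ steps. Answer a query $(y,j)$ with no if $|y|\notin X$. Otherwise try brute force for $|u|$ steps, and give up if it does not finish. This also yields a sound solver.

Fix $J$, and let $m$ be sufficiently large and empty. If $|u|\in I_m$ and $l\le J$, then every query has $j\le m$ and $|y|\le2^{g(m)}$. Those with $|y|\in X$ have $|y|<m$, so brute force finishes. The solver thus answers all these instances, again contradicting Lemma 7.2. $\square$

The problem $k$-Clique is decidable and is complete for W[1] under $\le^{\mathrm s}_{\mathrm m}$ [4], and W[1] is closed under this reducibility. We obtain intermediate problems for this class in both settings.

**Corollary 7.4.** *Let $v\in\{\mathrm u,\mathrm n\}$. If $\mathrm{W[1]}\not\subseteq\mathrm{FPT}^v$, then some problem in $\mathrm{W[1]}$ is neither in $\mathrm{FPT}^v$ nor $\le^v_{\mathrm T}$-hard for $\mathrm{W[1]}$.*

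*Proof.* Let $B$ be $k$-Clique. For $v=\mathrm u$, apply Theorem 7.3. For $v=\mathrm n$, apply Theorem 4.3 with $A=\emptyset$ and $r=\mathrm T$. $\square$

## 8 Conclusion

The density question for decidable parameterized problems now has an answer for each of the six reducibilities of Downey and Fellows.

| | many-one | Turing |
|---|---|---|
| strongly uniform | dense [3] | dense [3] |
| uniform | not dense (Theorem 6.5) | dense (Theorem 5.3) |
| nonuniform | dense (Corollary 4.4) | dense (Corollary 4.4) |

The results also restrict where the gaps in the uniform many-one degrees can occur.

1. By Theorem 4.3, the two endpoints of a gap have the same nonuniform many-one degree.
2. By Theorem 7.3, the lower endpoint is never in $\mathrm{FPT^u}$.

The proof of Theorem 5.3 uses the fact that a Turing reduction need obey its time bound only with the intended oracle. We leave open whether uniform Turing density persists under the stricter convention that the bound hold for every oracle.
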